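# Efficiency of Cross-Arm Comparisons in Platform Designs: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Luedtke and the AMP Investigators Group state that a platform trial contrasts two relative risks at least as precisely as separate two-arm trials with equally large active arms. We give a short proof based on one observation: the Kaplan–Meier influence function is positive at an observed event and nonpositive elsewhere, whatever the underlying distribution. The proof needs no additional hypothesis when there are no covariates or when the relative risks condition on the full covariate. It also covers covariate-averaged relative risks under two further conditions. Neither condition can be dropped, so the theorem is false in the generality in which it was stated. We give explicit counterexamples and an exact criterion for the conclusion to hold under effect modification.

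## 1 Introduction

Platform trials, such as those run during the Covid-19 pandemic, compare several interventions with one control arm while interventions enter and leave. Sharing controls saves participants. It should also sharpen comparisons between interventions, because a chance fluctuation among the controls moves both efficacy estimates in the same direction. For simple means, this correlation goes back at least to Dunnett (1955).

Huang, Luedtke and the AMP Investigators Group (2021), henceforth HL, consider censored outcomes, staggered entry and covariate adjustment. Their main result, Theorem 4.1, says that the platform interval for a contrast of relative risks is asymptotically no wider than the interval from separate trials. Their proof expands a covariance over pairs of covariate levels and evaluates the remaining term with counting-process martingales. We know of no other proof. All references to HL concern the arXiv text; we have not seen the journal version.

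Several ingredients below are known. We use HL's framework and their reduction to the sign of a covariance. The one-sample Kaplan–Meier expansion is classical (Breslow and Crowley, 1974; Reid, 1981), and its sign pattern is familiar from jackknife pseudo-observations (Andersen and Pohar Perme, 2010). Ye et al. (2020) show how estimating the covariate distribution affects the joint variance of adjusted arm means. Qian et al. (2024) and Bofill Roig et al. (2026) distinguish the population eligible for a comparison from the population assigned to it. That distinction underlies condition C7 below.

This article makes three contributions.

1. Section 4 proves the efficiency theorem by a pointwise inequality, with no covariance to evaluate. Event rates may vary between enrollment windows, a case that HL's martingale step does not cover.
2. Section 5.1 shows that **HL's theorem is false as printed** for relative risks that average over covariate levels. A proof at exactly the printed strength is therefore impossible.
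3. Section 5.2 gives a necessary and sufficient condition for the conclusion under effect modification, together with a sharp sample-size threshold for the three-arm trial.

Sections 2 and 3 set out the model and the estimators, and Section 6 concludes. Proofs are in Appendix A and use no result of HL. Appendix B locates the gaps in the earlier argument.

## 2 Preliminaries

### 2.1 Randomization scheme

There are $k$ active interventions and a control, labeled $0$. Enrollment takes place in finitely many windows, and intervention $a$ is available in the set of windows $\mathbf w_a$. Within a window, control and all available interventions are equally likely. Put
$$
\mathcal E_a=\{A\in\{0,a\},\,W\in\mathbf w_a\},\qquad p_a=P(\mathcal E_a),\qquad \rho=\Big(\sum_{a=1}^k p_a\Big)^{-1},
$$
where $A$ is a participant's arm and $W$ the window.

### 2.2 Data structure, assumptions, and estimands

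The platform yields $n$ iid copies of $(X,\Delta,A,W,Z)\sim P$. Here $X=\min(T,C)$ and $\Delta=1(T\le C)$, the event time $T$ is continuous, and the covariate $Z$ has finite support. The comparator consists of $k$ independent two-arm trials of sizes $m_a$, with $m=\sum_a m_a$.

Let $V=g(Z)$ be a known coarsening of $Z$. Fix a time $t$, a stratum $v$ of $V$, and two interventions, relabeled $1$ and $2$. For $j\in\{1,2\}$, define
$$
B_j=\{W\in\mathbf w_j,V=v\},\qquad \lambda_j=P(\mathcal E_j\mid B_j),\qquad q_j(z)=P(Z=z\mid\mathcal E_j,V=v),
$$
where $P(B_j)>0$. Sums over $z$ run over the levels with $q_j(z)>0$. For these levels and $b\in\{0,j\}$, define the *cells* and their risks by
$$
K_{jbz}=\{A=b,\,W\in\mathbf w_j,\,Z=z\},\qquad F_{jbz}=P(T\le t\mid K_{jbz}).
$$
As in HL, the risks in C2 below are positive. We also take $P(X\ge t\mid K_{jbz})>0$, which HL use implicitly when they divide by at-risk probabilities. Their six conditions are as follows.

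- **C1)** $Z$ and $A$ are independent given $W$.
- **C2)** $P(T\le t\mid A=j,W=w,V=v)/P(T\le t\mid A=0,W=w,V=v)$ has the same value $\gamma_j\in(0,\infty)$ in every window where it is defined.
- **C3)** $T$ and $C$ are independent within each cell.
- **C4)** The target is $\theta=\Theta(\gamma_1,\gamma_2)$, where $\Theta$ is differentiable and its partial derivatives satisfy $\Theta_1\Theta_2<0$.
- **C5)** Separate trial $a$ is an iid sample of $(X,\Delta,A,Z)$ from $P(\,\cdot\mid\mathcal E_a)$.
- **C6)** $m_a$ is proportional to $p_a$, that is, $m_a=\rho p_a m$.

Below, $\Theta_1$ and $\Theta_2$ are evaluated at $(\gamma_1,\gamma_2)$. Let
$$
\mu_j=\sum_z q_j(z)F_{j0z}>0,\qquad \eta_j(z)=F_{jjz}-\gamma_jF_{j0z}.
$$
By C1 and equal allocation, $(W,Z)$ has the same law in the two arms of $\mathcal E_j$. Hence $\sum_zq_j(z)F_{jbz}=P(T\le t\mid A=b,B_j)$. This is an average of window-specific risks with weights that do not depend on $b$, so C2 gives
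$$
\sum_z q_j(z)\eta_j(z)=0. \tag{1}
$$

We introduce two further conditions, each for $j=1,2$.

- **C7)** *Matching covariate distributions:* $P(Z=z\mid B_j)=q_j(z)$ for all $z$.
- **C8)** *No effect modification within the stratum:* $\eta_j(z)=0$ whenever $q_j(z)>0$.

**Both hold automatically if $V=Z$, and in particular if there are no covariates.** Indeed, the stratum then contains one level, so C7 is trivial and C8 is (1). Condition C7 also holds whenever all windows in $\mathbf w_j$ offer the same number of arms.

## 3 Inference and asymptotic properties

### 3.1 Estimated relative risks

In both designs, HL use
$$
\hat\gamma_j=\frac{\sum_z\hat q_j(z)\hat F_{jjz}}{\sum_z\hat q_j(z)\hat F_{j0z}},\qquad \hat\theta=\Theta(\hat\gamma_1,\hat\gamma_2).
$$
In the platform, $1-\hat F_{jbz}$ is the exponential of minus the Nelson–Aalen estimator in the cell, and $\hat q_j$ is the empirical law of $Z$ on $B_j$. In separate trial $j$, $1-\hat F_{jbz}$ is the Kaplan–Meier estimator, and $\hat q_j$ is the empirical law of $Z$ on $\{V=v\}$.

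### 3.2 Asymptotic normality

We use the following classical fact (Breslow and Crowley, 1974; Reid, 1981; van der Vaart, 1998, Example 20.15). Let $T$ and $C$ be independent, let $T$ have continuous survival function $S=e^{-\Lambda}$, and suppose that $y(s)=P(X\ge s)$ is positive at $s=t$. From $N$ iid observations, either estimator of $F=1-S(t)$ satisfies
$$
\hat F-F=\frac1N\sum_{i=1}^N\phi(X_i,\Delta_i)+o_p(N^{-1/2}),\qquad
\phi(x,\delta)=S(t)\left\{\frac{\delta\,1(x\le t)}{y(x)}-\int_0^{x\wedge t}\frac{d\Lambda(s)}{y(s)}\right\}, \tag{2}
$$
where $\phi$ is bounded and has mean zero.

Let $\phi_{jbz}$ be this function for the law in cell $K_{jbz}$, and set
$$
\psi_{jbz}=\frac{1_{K_{jbz}}\,\phi_{jbz}(X,\Delta)}{P(K_{jbz})},\qquad
R_j=\frac1{\mu_j}\sum_zq_j(z)(\psi_{jjz}-\gamma_j\psi_{j0z}),\qquad
H_j=\frac{1_{B_j}\,\eta_j(Z)}{\mu_jP(B_j)}.
$$
The term $R_j$ comes from estimating the risks, and $H_j$ from estimating the weights. Under C8, $H_j=0$.

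**Theorem 3.1.** *Under C1–C7, $n^{1/2}(\hat\theta-\theta)\rightsquigarrow N(0,\sigma^2)$ in the platform and $m^{1/2}(\hat\theta-\theta)\rightsquigarrow N(0,\sigma_\dagger^2)$ in the separate trials, where*
$$
\sigma^2=E\Big[\Big\{\sum_{j=1}^2\Theta_j(R_j+H_j)\Big\}^2\Big],\qquad
\rho\,\sigma_\dagger^2=\sum_{j=1}^2\Theta_j^2\left(ER_j^2+\frac{EH_j^2}{\lambda_j}\right)>0. \tag{3}
$$

## 4 Efficiency gains from sharing controls

### 4.1 Motivation

Suppose first that the outcome $Y$ is binary and uncensored, and that the two overlapping control groups have risks $\pi_1$ and $\pi_2$. A shared control contributes a positive multiple of $(Y-\pi_1)(Y-\pi_2)$ to the covariance of the estimated risks. This product is nonnegative for both values of $Y$, so there is no need to compute its expectation.

The same argument survives censoring. The role of $\{Y=1\}$ is played by
$$
D=\{\Delta=1,\ X\le t\}.
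$$
The function $\phi$ depends on the cell, but the set on which it is positive is always $D$.

### 4.2 Theoretical guarantees

Let $\omega_n$ and $\omega_m^\dagger$ be the widths of the Wald intervals for $\theta$ in the two designs, at a common level and with consistent estimates of the asymptotic variances. Let $n/m\to\kappa\in(0,\infty)$, so that
$$
L:=\operatorname{plim}\frac{\omega_n}{\omega_m^\dagger}=\frac{\sigma}{\kappa^{1/2}\sigma_\dagger}.
$$
HL's Theorem 4.1 asserts that C1–C6 imply
$$
\text{(i) } L<1\text{ if }\kappa>\rho,\qquad\qquad \text{(ii) } L\le1\text{ if }\kappa=\rho. \tag{4}
$$

**Theorem 4.1.** *Suppose that C1–C6 hold. Suppose also that $V=Z$ or, more generally, that C7 and C8 hold. Then*
$$
L\le(\rho/\kappa)^{1/2},
$$
*and hence (4) holds. The inequality is strict if $P(D,\,A=0,\,W\in\mathbf w_1\cap\mathbf w_2,\,V=v)>0$.*

## 5 Limits of the guarantee

### 5.1 Counterexamples

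**Theorem 5.1.** *Conditions C1–C6 do not imply either part of (4).*

*(a) For every $\kappa\in[3/4,1)$, there is a one-window trial with $k=2$ and $\rho=3/4$ that satisfies C1–C7 and has $L>1$.*

*(b) There is a trial with $\rho=6/7$ that satisfies C1–C6 and C8 and has $L^2=25\rho/(24\kappa)$.*

The mechanism in (a) is simple. Take a disease with two equally common subtypes, fatal without treatment. Each intervention cures one subtype and has no effect on the other. Then $\gamma_1-\gamma_2=2s-1$, where $s$ is the prevalence of the subtype cured by intervention 2. All the uncertainty concerns $s$, so the variance is $1/n$ in the platform and $1/m$ in the separate trials. Sharing controls gains nothing, and the smaller study is less precise. The proof uses a nondegenerate version of this example, and shows that no other regular platform estimator avoids the loss.

### 5.2 Effect modification

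Let $J=E(R_1H_2+H_1R_2+H_1H_2)$.

**Theorem 5.2.** *Suppose that C1–C7 hold.*

*(a) Statement (4) holds for all $\kappa\ge\rho$ if and only if*
$$
2|\Theta_1\Theta_2|\{E(R_1R_2)+J\}+\sum_{j=1}^2\Theta_j^2(\lambda_j^{-1}-1)EH_j^2\ge0. \tag{5}
$$
*In particular, it holds whenever $J\ge0$.*

*(b) If $\mathbf w_1=\mathbf w_2$, or if $(X,\Delta)$ is independent of $W$ given $(A,Z)$, then (4) holds with $\rho$ replaced by $\rho\max\{1,\lambda_1+\lambda_2\}$.*

HL's argument takes C7 for granted and concludes that $J=0$. Part (a) therefore covers every distribution for which those steps are correct.

Part (b) leaves $\rho$ unchanged if every window in $\mathbf w_1\cup\mathbf w_2$ offers at least three active interventions, since then $\lambda_j\le1/2$. It also settles the one-window trial, where C7 is automatic. For $k\ge3$, (4) holds as printed. For $k=2$, it holds with $\rho=3/4$ replaced by $1$, and Theorem 5.1(a) shows that no smaller threshold works for all distributions.

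## 6 Conclusion

The benefit of sharing controls follows from a sign: each shared control moves both risk estimates in the same direction, even under censoring and time trends. Averaging over covariates adds a second source of error, the estimated covariate distribution, and this has no such sign. When two interventions work in different subgroups, a design that enrolls fewer people can lose more from this source than it gains by sharing. Inequality (5) determines which effect prevails.

## Appendix A: Proofs

### A.1 Proof of Theorem 3.1

In either design, the numerator of $\hat\gamma_j-\gamma_j$, over the denominator $\sum_z\hat q_j(z)\hat F_{j0z}$, equals
$$
\sum_z\hat q_j(z)\big\{(\hat F_{jjz}-F_{jjz})-\gamma_j(\hat F_{j0z}-F_{j0z})\big\}+\sum_z\hat q_j(z)\eta_j(z). \tag{6}
$$

Consider the platform. By C7, $\hat q_j\to q_j$, so the denominator tends to $\mu_j$ in probability. Applying (2) conditionally on the cell counts shows that $\hat F_{jbz}$ has influence function $\psi_{jbz}$. The last sum in (6) is the sample mean of $\eta_j(Z)$ on $B_j$, and it is centered by (1) and C7. By Slutsky's lemma, $\hat\gamma_j$ has influence function $R_j+H_j$. The central limit theorem and the delta method give $\sigma^2$.

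Separate trial $j$ samples from $P(\,\cdot\mid\mathcal E_j)$. Under this law, a cell has probability $P(K_{jbz})/p_j$ and $\{V=v\}$ has probability $\lambda_jP(B_j)/p_j$. The same argument therefore gives the influence function $p_j(R_j+H_j/\lambda_j)$, with variance
$$
p_j\,E\big[1_{\mathcal E_j}(R_j+H_j/\lambda_j)^2\big]=p_j\big(ER_j^2+EH_j^2/\lambda_j\big).
$$
Here $R_j$ vanishes off $\mathcal E_j$, and $E(1_{\mathcal E_j}H_j^2)=\lambda_jEH_j^2$ by C7. Also $E(R_jH_j)=0$, since on each cell $K_{jbz}$ the variable $H_j$ is constant and $R_j$ has mean zero. The trials are independent and $m_j=\rho p_jm$, which gives $\sigma_\dagger^2$.

Finally, since $\mu_j>0$, some control cell has observed events by time $t$ with positive probability. On it $R_j$ is not almost surely zero, so $\sigma_\dagger^2>0$. ∎

### A.2 Proof of Theorem 4.1

**Lemma A.1.** *The product $R_1R_2$ is nonnegative pointwise. It is positive on $D\cap\{A=0,\,W\in\mathbf w_1\cap\mathbf w_2,\,V=v\}$.*

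*Proof.* We first show that every function $\phi$ of the form (2) is positive on $D$ and nonpositive off $D$. Off $D$, only the subtracted integral remains. For the case of $D$, write $y=e^{-\Lambda}G$, where $G(s)=P(C\ge s)$ is nonincreasing. For $x\le t$,
$$
\int_0^x\frac{d\Lambda}{y}\le\frac1{G(x)}\int_0^xe^{\Lambda}\,d\Lambda=\frac{e^{\Lambda(x)}-1}{G(x)}<\frac1{y(x)},
$$
so $\phi(x,1)>0$.

A participant lies in a cell of both comparisons only if he or she is a control with $W\in\mathbf w_1\cap\mathbf w_2$ and $V=v$. For everyone else, $R_1R_2=0$. For such a control, $R_1R_2$ is a positive multiple of $\phi_{10Z}(X,\Delta)\,\phi_{20Z}(X,\Delta)$. Both factors are positive on $D$, and both are nonpositive off $D$. ∎

*Proof of Theorem 4.1.* By C8, $H_1=H_2=0$. Hence (3), C4 and Lemma A.1 give
$$
\sigma^2=\rho\sigma_\dagger^2+2\Theta_1\Theta_2E(R_1R_2)\le\rho\sigma_\dagger^2,
$$
with strict inequality under the stated condition. Dividing by $\kappa\sigma_\dagger^2$ gives $L^2\le\rho/\kappa$. ∎

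### A.3 Proof of Theorem 5.1

In both examples, $V$ is constant, $\Theta(\gamma_1,\gamma_2)=\gamma_1-\gamma_2$, and $C$ is a constant larger than $t$. Event times are exponential given $(A,W,Z)$, and the separate trials are defined by C5 and C6. Since there is no censoring before $t$, (2) reduces to $\phi=1(T\le t)-F$.

**(a)** Take one window and $k=2$, so that $\rho=3/4$ and $\lambda_1=\lambda_2=2/3$. Let $Z$ be uniform on $\{1,2\}$ and independent of $A$. For $0<\varepsilon<1/2$, assign the following risks by time $t$.

| | Control | Intervention 1 | Intervention 2 |
|---|---|---|---|
| $Z=1$ | $1-\varepsilon$ | $1-\varepsilon$ | $\varepsilon$ |
| $Z=2$ | $1-\varepsilon$ | $\varepsilon$ | $1-\varepsilon$ |

Conditions C1–C7 hold, C2 and C7 because there is only one window. Put $\mu=1-\varepsilon$, $r=\varepsilon(1-\varepsilon)$ and $\gamma=1/(2\mu)$. Then $\mu_j=\mu$, $\gamma_j=\gamma$, and $\eta_1=-\eta_2=\pm(1/2-\varepsilon)$. Each cell has probability $1/6$ and outcome variance $r$, so
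$$
\mu^2ER_j^2=3r(1+\gamma^2),\qquad \mu^2E(R_1R_2)=3r\gamma^2,\qquad \mu^2EH_j^2=\tfrac14-r.
$$
Moreover, $H_2=-H_1$, and both are functions of $Z$ and hence orthogonal to $R_1$ and $R_2$. By (3),
$$
\mu^2\sigma^2=6r+(1-4r)=1+2r,\qquad \mu^2\sigma_\dagger^2=1+4r+8\gamma^2r.
$$
Thus $L^2\to1/\kappa$ as $\varepsilon\to0$, which proves (a). For example, $\varepsilon=0.01$ and $\kappa=\rho$ give $L\approx1.13$.

To see that the estimator is not at fault, let only $s=P(Z=1)$ be unknown. Then $\theta=(2s-1)(1-2\varepsilon)/\mu$, and the Fisher information at $s=1/2$ is $4$. By the convolution theorem (van der Vaart, 1998, Theorem 8.8), every regular platform estimator has asymptotic variance at least $(1-2\varepsilon)^2/\mu^2$. This bound also tends to $1$.

**(b)** Take $k=3$ and four equally likely windows, offering the interventions $\{1\}$, $\{1,3\}$, $\{2,3\}$ and $\{2\}$. Let $Z$ indicate whether intervention 3 is available, and let $T$ have the same law in all arms and windows. Then C1–C6 and C8 hold. Also $p_1=p_2=5/12$ and $p_3=1/3$, so $\rho=6/7$.

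For $j=1,2$, the separate trial has weights $q_j=(3/5,2/5)$, whereas the platform weights converge to $\tilde q_j=(1/2,1/2)$. The last sum in (6) vanishes, and the denominator has the same limit in both designs. The argument of Section A.1 therefore gives $\rho\sigma_\dagger^2=ER_1^2+ER_2^2$. It also shows that the platform influence function is $\tilde R_j$, obtained from $R_j$ by replacing $q_j$ with $\tilde q_j$.

All cells have the same outcome variance, and $P(K_{jbz})=p_jq_j(z)/2$. Hence
$$
\frac{E\tilde R_j^2}{ER_j^2}=\sum_z\frac{\tilde q_j(z)^2}{q_j(z)}=\frac14\left(\frac53+\frac52\right)=\frac{25}{24}.
$$
Since $\mathbf w_1$ and $\mathbf w_2$ are disjoint, $\tilde R_1\tilde R_2=0$. Therefore $\sigma^2=\frac{25}{24}\rho\sigma_\dagger^2$. ∎

### A.4 Proof of Theorem 5.2

**(a)** By (3), C4 and $E(R_jH_j)=0$, the left side of (5) equals $\rho\sigma_\dagger^2-\sigma^2$. Statement (4) holds for all $\kappa\ge\rho$ exactly when this difference is nonnegative. Lemma A.1 does not use C8, and $\lambda_j\le1$, so $J\ge0$ suffices.

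**(b)** If $\mathbf w_1=\mathbf w_2$, both $H_1$ and $H_2$ are constant on every cell. Under the other hypothesis, $E(R_j\mid A,W,Z)=0$. In either case $E(R_iH_j)=0$ for all $i$ and $j$. Lemma A.1 and the Cauchy–Schwarz inequality then give
$$
\begin{aligned}
\sigma^2&=E(\Theta_1R_1+\Theta_2R_2)^2+E(\Theta_1H_1+\Theta_2H_2)^2\\
&\le\sum_j\Theta_j^2ER_j^2+(\lambda_1+\lambda_2)\sum_j\frac{\Theta_j^2EH_j^2}{\lambda_j}
\le\max\{1,\lambda_1+\lambda_2\}\,\rho\sigma_\dagger^2 .
\end{aligned}
$$
Dividing by $\kappa\sigma_\dagger^2$ completes the proof. ∎

## Appendix B: Relation to the earlier argument

1. HL's Lemma B.1 passes from independence of $A$ and $Z$ given $W$ to independence given $\{W\in\mathbf w_a,V=v\}$. This step requires C7.

2. Their Lemma B.8 omits the diagonal term $z=\tilde z$ of a multinomial covariance and is then summed over all $\tilde z$. This loses $E(H_1H_2)$, which is negative in Theorem 5.1(a).

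3. Their martingale calculation uses a pooled control hazard as compensator in a filtration containing $W$. This requires the hazard to agree across the pooled windows. Their claim that $E(R_1H_2)=0$ similarly treats residuals centered on $\mathbf w_1$ as centered on $\mathbf w_1\cap\mathbf w_2$. Lemma A.1 needs neither property.

4. Their displayed formula for the separate-trial variance is $\sum_j(m/m_j)\Theta_j^2E(R_j+H_j)^2$, which differs from the asymptotic variance in (3). Adopting it does not rescue the theorem. In Theorem 5.1(a) it equals $(1+8r+12\gamma^2r)/\mu^2$, which still tends to $1$. Under C7 and C8 it is at least $\sigma_\dagger^2$, so our Theorem 4.1 holds with either formula.
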